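\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{The algebraic de Rham theorem for toric varieties\\ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{{\sc Theorem}}[section]
\newtheorem{Proposition}[Theorem]{{\sc Proposition}}
\newtheorem{Lemma}[Theorem]{{\sc Lemma}}
\newtheorem{Corollary}[Theorem]{{\sc Corollary}}
\newcommand{\Proof}{{\sc Proof.}\quad}
\newcommand{\Remark}{{\sc Remark.}\quad}
\newcommand{\qed}{\hspace*{\fill}q.e.d.\par\bigskip}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
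\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\orb}{orb}
\begin{document}
\maketitle

\begin{abstract}
Oda expressed the complex cohomology of a simplicial toric variety as the
direct sum of Ishida's cohomology groups of its fan. We extend this formula,
written for Borel--Moore homology, to non-simplicial fans and integer
coefficients, under conditions which do not involve the dimension of the
variety. The formula holds at a prime $p$ if the singular locus has dimension
at most $2p-3$. It also holds if each local class group is generated at $p$
by $p-2$ elements. In particular, it holds over $\Z$ whenever the singular
locus has dimension at most one.

Both bounds are best possible for every prime. The proofs rest on one
obstruction class. This class vanishes if and only if the formula holds at
$p$ for all toric open subsets of the products of the variety with affine
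spaces.
\end{abstract}

\section*{Introduction}

Throughout, $\Delta$ is a finite fan for a lattice $N$ of rank $r$ with dual
$M$. We write $X$ for its complex toric variety, $U_\sigma$ for the affine
open set of a cone $\sigma$, and $\cX$ for the analytic space of $X$.
Ishida's $j$-th complex has the terms
$\bigoplus_{\dim\sigma=q}\ext^{j-q}(M\cap\sigma^\perp)$, and its coboundary
is given by interior products. Let $H^q(\Delta,\Lambda^j;R)$ be its
cohomology with coefficients in a commutative ring $R$.

The main theorem of Oda \cite[Thm.~3.3]{oda} identifies $H^l(\cX,\C)$ with
$\bigoplus_{j+q=l}H^q(\Delta,\Lambda^j;\C)$ for simplicial $\Delta$. By
Poincar\'e duality, this is the case $R=\C$ of the assertion
\[
H^{\rm BM}_{2r-l}(\cX,R)\cong\bigoplus_{j+q=l}H^q(\Delta,\Lambda^j;R)
\qquad\mbox{for all }l, \tag*{$(*)_R$}
\]
which makes sense for every fan and every $R$. We ask how singular $X$ may be
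for $(*)_R$ to hold.

In Section 1, we express both sides of $(*)_R$ through the lattices
$N/(N\cap\R\sigma)$. In Section 2, we attach to these lattices a class $w_p$
for each prime $p$. We show that $w_p=0$ if and only if $(*)_{\Zp}$ holds for
all toric open subsets of all the products $X\times\C^m$.

Section 3 contains our main result: {\em $(*)_R$ holds if each prime $p$
which is not invertible in $R$ satisfies}
\[
\dim\Sing X\le 2p-3\qquad\mbox{or}\qquad
\max_{\sigma\in\Delta}\,\dim_{\F_p}(\Cl(U_\sigma)\otimes\F_p)\le p-2 .
\]
Thus $(*)_\Z$ holds for toric varieties of any dimension with isolated
singularities, and $(*)_{\Z[1/2]}$ holds for those with cyclic quotient
singularities.

In Section 4, we prove that neither bound can be raised, for any $p$. Hence
{\em for a subring $R$ of $\Q$, the formula $(*)_R$ holds for all toric
varieties with $\dim\Sing X\le s$ if and only if all primes $p\le s/2+1$ are
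invertible in $R$.}

The following cases were known. Totaro \cite{totaro} and Jordan \cite{jordan}
treated arbitrary fans over $\Q$. Franz \cite{franz} proved the formula for
$R$-homology manifolds, in particular over $\Z$ for nonsingular $X$. Weber
\cite{weber} obtained a version for arbitrary fans, in terms of a Koszul
complex, after inverting the primes $p\le\lceil(r+1)/2\rceil$. Since
$\dim\Sing X\le r-2$, our first condition covers Weber's range of primes.
Franz (see \cite[\S5]{bfmh}) and Weber conjectured that no hypothesis is
needed. The examples of Section 4 contradict this, and their purpose is to
locate the two thresholds exactly.

The idea of splitting a complex by a lift of Frobenius goes back to Deligne
and Illusie \cite{di}, and the integrality argument in Theorem \ref{split} is
Dwork's \cite{dwork}. The class $w_p$ is a homological form of the Bockstein
of the class which Petrov \cite{petrov} used for de Rham complexes. For group
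actions on lattices, classes of this kind go back to Charlap and Vasquez
\cite{cv}. Gorinov and Zakharov \cite{gz} study a similar splitting problem
for arrangements of subtori. For the general theory of toric varieties, see
\cite{cls}.

\section{Ishida's complexes and chains on tori}

We order $\Delta$ by the face relation $\prec$, and write $\Gamma_\sigma$ for
the fan of faces of $\sigma$. A {\em $\Delta$-module\/} is a covariant functor
from $\Delta$ to abelian groups. It is a {\em $\Delta$-lattice\/} if its
values are free of finite rank. The basic example is
\[
\cN(\sigma):=N/(N\cap\R\sigma).
\]
The module $P_\sigma$ with value $\Z$ on the cones $\tau\succ\sigma$ and $0$
elsewhere is projective, since $\Hom(P_\sigma,G)=G(\sigma)$. We regard a
simplicial complex, including its empty simplex, as a fan of faces of an
orthant.

Choose generators $\omega_\sigma$ of $\det(M\cap\sigma^\perp)$. If $\sigma$
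is a facet of $\tau$, Ishida's coboundary sends $\omega_\sigma$ to
$[\sigma:\tau]\,\omega_\tau$, where the signs $[\sigma:\tau]$ are the
incidence numbers of suitably oriented cones. For a $\Delta$-module $G$, put
\[
C^q(\Delta,G):=\bigoplus_{\dim\sigma=q}G(\sigma),
\]
with the coboundary $\delta$ defined by these signs. Contraction with
$\omega_\sigma$ gives
\begin{equation}\label{ishida}
H^q(\Delta,\ext^k\cN\otimes R)\cong H^q(\Delta,\Lambda^{r-k};R).
\end{equation}
If $G$ is a chain complex of $\Delta$-modules, or a simplicial
$\Delta$-module, we take the total complex, counting chain degree $k$ as
degree $-k$.

For a $\Delta$-lattice $E$, let $Q(E)$ be its nerve. This is the simplicial
$\Delta$-module with $Q(E)_k=E^k$, and its normalized complex is $E[1]$. Its
group ring $\cA(E):=\Z[Q(E)]$ has the homology ring $\ext E$.

\begin{Proposition}\label{model}
We have
\[
H^{\rm BM}_{r-i}(\cX,R)=H^i(\Delta,\cA(\cN)\otimes R),\qquad
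H^i(\cX,R)=\Ext^i_\Delta(\cA(\cN),R).
\]
\end{Proposition}

\Proof
Put $T(\sigma):=\cN(\sigma)\otimes\R/\Z$. Send $(n_1,\dots,n_k)$ to the
linear simplex with vertices $0,n_1,n_1+n_2,\dots$. This is a natural
quasi-isomorphism from $\cA(\cN)(\sigma)$ to the singular chain complex of
$T(\sigma)$.

Every finite fan is a subfan of a complete fan $\bar\Delta$ \cite{ei}. The
order complex $D$ of $\bar\Delta$ is a regular cell complex. Its closed cell
$D_\sigma$ is spanned by the cones $\tau\succ\sigma$ and has dimension
$r-\dim\sigma$. The incidence numbers are $[\sigma:\tau]$. By \cite{franz2},
the compact toric variety $\bar\cX$ is obtained from $D\times T(0)$ by
collapsing $T(0)$ to $T(\sigma)$ over the interior of each $D_\sigma$. The
part over this interior is $\orb(\sigma)$.

Send a chain $a$ on $T(\sigma)$, for $\sigma\in\Delta$, to the image of
$D_\sigma\times a$. This defines a chain map to the singular complex of the
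pair $(\bar\cX,\bar\cX\setminus\cX)$. It respects the filtrations by the
dimension of orbits. On the graded pieces it induces the K\"unneth
isomorphisms $H_k(T(\sigma))\cong H^{\rm BM}_{k+r-\dim\sigma}(\orb(\sigma))$.
This proves the first equality.

The projections $U_\sigma\to T(\sigma)$ are natural homotopy equivalences.
The singular chains of the $U_\sigma$ form a complex of projective
$\Delta$-modules, because $U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$. Its
homomorphisms to the constant module $R$ are the cochains on the simplices
subordinate to this open covering. This proves the second equality.
\qed

Let $F$ be a contravariant functor from $\Delta$ to bounded below chain
complexes of free abelian groups. For a $\Delta$-module $G$, we form the
total complex
\[
C(F,G):=\bigoplus_{\sigma\in\Delta}\Hom(F(\sigma),G(\sigma))[-\dim\sigma],
\]
again with the signs $[\sigma:\tau]$. A $\Delta$-lattice $E$ gives such a
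functor $F_E(\sigma):=C^\cdot(\Gamma_\sigma,E)$.

\begin{Lemma}\label{resolution}
The complex $C(F_E,G)$ computes $\Ext^\cdot_\Delta(E,G)$, naturally in $G$.
\end{Lemma}

\Proof
It equals $\Hom(P,G)$, where
$P:=\bigoplus_{\tau\prec\sigma}P_\sigma\otimes E(\tau)$ is graded by
$\dim\sigma-\dim\tau$. Evaluate $P$ at a cone $\rho$ and filter by
$\dim\tau$. For fixed $\tau$, we get $E(\tau)$ tensored with the chain
complex of the interval $\tau\prec\sigma\prec\rho$, which is exact unless
$\tau=\rho$. Hence $P$ is a projective resolution of $E$.
\qed

In particular, the groups $\Ext$ between $\Delta$-lattices are finitely
generated and commute with localization.

\section{The Frobenius obstruction}

Let $E$ be a $\Delta$-lattice and $Q:=Q(E)$. The symmetric algebra $SQ$ also
has the homology ring $\ext E$, and $S^kQ$ is quasi-isomorphic to
$\ext^kE[k]$. Indeed, for $E=\Z$ it is the bar construction of $\Z[x]$, and
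the general case follows from the K\"unneth formula.

Fix a prime $p$. Since $x\mapsto x^p$ is additive modulo $p$,
\[
W(Q):=\{(x,u)\in Q\oplus S^pQ\mid u\equiv x^p \bmod p\}
\]
is a simplicial $\Delta$-module. With $i(u):=(0,pu)$, we have an exact
sequence
\begin{equation}\label{witt}
0\longrightarrow S^pQ\stackrel{i}{\longrightarrow}W(Q)\longrightarrow Q
\longrightarrow0 .
\end{equation}
We denote its class in the derived category by
\[
w_p(E)\in\Ext^p_\Delta(E,\ext^pE),
\]
and its connecting homomorphisms by
\[
\partial:H^q(\Delta,E\otimes R)\longrightarrow
H^{q+p}(\Delta,\ext^pE\otimes R).
\]
The homomorphism $x\mapsto(px,0)$ shows that $p\,w_p(E)=0$. The sequence
(\ref{witt}) has the non-additive section $t(x):=(x,x^p)$.

The construction makes sense over any finite poset. It is natural in $E$ and
commutes with pull-back along order preserving maps. Hence $\partial$
commutes with morphisms of lattices, and with all cochain maps which are
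natural in the coefficient module.

\begin{Theorem}\label{split}
Suppose $w_p(E)=0$ for each prime $p$ which is not invertible in $R$. Then
\[
\cA(E)\otimes R\cong\bigoplus_k(\ext^kE\otimes R)[k]
\]
in the derived category of $\Delta$-modules over $R$. For $E=\cN$, this
implies $(*)_R$.
\end{Theorem}

\Proof
First let $R=\Zp$. Replace $Q$ by the simplicial module whose normalized
complex is $P[1]$, where $P$ is the resolution in Lemma \ref{resolution}. At
each cone it is homotopy equivalent to $Q(E)$, so $\Z[Q]$, $S^kQ$ and $W(Q)$
change only by quasi-isomorphisms. As $P$ is a bounded complex of projectives
and $w_p(E)=0$, the sequence (\ref{witt}) now splits. We obtain a
homomorphism $\phi:Q\to S^pQ$ with $\phi(x)\equiv x^p \bmod p$.

Extend $\phi$ to a ring endomorphism of $SQ$, and put
\[
e(x):=\exp\Bigl(\sum_{n\ge0}\phi^n(x)/p^n\Bigr)=1+e_1+e_2+\cdots,
\qquad e_k\in S^kQ\otimes\Q .
\]
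Then $e(x+y)=e(x)e(y)$ and $e(x)^p=\exp(px)\,\phi(e(x))$. We claim that all
the $e_k$ are $p$-integral. Suppose $f:=1+e_1+\dots+e_{k-1}$ is $p$-integral.
The last identity shows that $pe_k$ is the component of degree $k$ of
$\exp(px)\phi(f)-f^p$. This is divisible by $p$, since $\exp(px)\equiv1$ and
$\phi(f)\equiv f^p$ modulo $p$. The claim follows by induction.

Thus $e$ defines a natural homomorphism of simplicial rings
\[
\Zp[Q]\longrightarrow\prod_k(S^kQ\otimes\Zp).
\]
It is bijective on $H_1$, because $e_1=x$. Both homology rings are exterior
algebras on $H_1$, so it is a quasi-isomorphism. This settles the case
$R=\Zp$. For $R=\Q$, use $e(x)=\exp(x)$.

In general, let $R_0\subset\Q$ be obtained from $\Z$ by inverting the primes
which are invertible in $R$. The connecting morphisms of the canonical
truncations of $\cA(E)\otimes R_0$ vanish at every maximal ideal of $R_0$.
Hence they vanish, and $\cA(E)\otimes R_0$ splits. Now tensor with $R$. The
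last assertion follows from Proposition \ref{model} and (\ref{ishida}).
\qed

\begin{Lemma}\label{test}
Let $R=\F_p$ or $\Zp$. If $(*)_R$ holds, then $\partial$ vanishes on
$H^\cdot(\Delta,\cN\otimes R)$.
\end{Lemma}

\Proof
The spectral sequence from the groups $H^q(\Delta,\ext^k\cN\otimes R)$ to
$H^{q-k}(\Delta,\cA(\cN)\otimes R)$ must degenerate. Over $\F_p$, this follows
by counting dimensions. Over $\Zp$, all differentials have finite images, by
Theorem \ref{split} for $\Q$. A nonzero differential would therefore lower
the total length of the torsion, and neither later differentials nor
extensions can raise it again.

Consequently the edge homomorphism, which is induced by the linearization
$\Z[Q]\to Q$, is surjective. The linearization factors through $W(Q)$ by means
of $t$. Hence $\partial=0$.
\qed

\begin{Theorem}\label{criterion}
We have $w_p(\cN)=0$ if and only if $(*)_{\Zp}$ holds for every toric open
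subset of $X\times\C^m$ and every $m$.
\end{Theorem}

\Proof
Let $\Delta'$ be the fan of such a subset. Its lattice $\cN'$ is the direct
sum of the pull-backs of $\cN$ and of the corresponding lattice for the
orthant. The latter has projective dimension at most one, so its class $w_p$
is zero. By naturality, $w_p(\cN)=0$ implies $w_p(\cN')=0$, and Theorem
\ref{split} applies.

Conversely, suppose $w_p(\cN)\ne0$. Fix $n\ge r+2p$. Let $Z(\sigma)$ be the
simplicial abelian group with the normalized complex
$F(\sigma):=F_\cN(\sigma)[n]$. It is contravariant in $\sigma$, and it is
$(j-1)$-connected for $j:=n-\dim\sigma$. The linearization
$\tilde C_\cdot(Z(\sigma))\to F(\sigma)$ is surjective on homology, being left
inverse to the Hurewicz map. Now $Z(\sigma)$ is equivalent to a product of
Eilenberg--Mac Lane spaces. By Cartan \cite{cartan}, we have
$H_i(K(\pi,k),\Zp)=0$ for $k<i<k+2p-2$ when $k\ge2p$. Hence the mapping cone
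of the linearization has no $p$-local homology below degree $j+2p-1$. It
follows that
\begin{equation}\label{inj}
H^i(C(F,G))\longrightarrow H^i(C(\tilde C_\cdot(Z),G))
\end{equation}
is injective for $i\le n+2p-2$ and every $\Delta$-module $G$ over $\Zp$.

We go through the cones in order of decreasing dimension and construct finite
simplicial complexes $K_\sigma$. To obtain $K_\sigma$, attach new simplices
to the union of the $K_\tau$ with $\tau\succ\sigma$, $\tau\ne\sigma$, so that
the maps already chosen extend to an $(n+2p)$-connected map
$K_\sigma\to|Z(\sigma)|$. Finitely many simplices suffice, since $Z(\sigma)$
is simply connected with finitely generated homotopy groups. Then
(\ref{inj}) remains injective in the same range with $K$ in place of $Z$.

Let $m$ be the total number of vertices. The cones $\sigma\times\kappa$ with
$\kappa\in K_\sigma$ form the fan $\Delta'$ of an open subset of
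$X\times\C^m$. For the projection ${\rm pr}:\Delta'\to\Delta$, we have
\[
C^\cdot(\Delta',{\rm pr}^*G)=C(\tilde C_\cdot(K),G)[-1].
\]
By Lemma \ref{resolution}, the identity of $\cN$ is a class in
$H^n(C(F,\cN\otimes\Zp))$, and $\partial$ sends it to $\pm w_p(\cN)$ in degree
$n+p$. Since $p\le2p-2$, the injectivity shows that $\partial$ is nonzero on
$H^\cdot(\Delta',{\rm pr}^*\cN\otimes\Zp)$. As ${\rm pr}^*\cN$ is a direct
summand of $\cN'$, the formula fails for $\Delta'$ by Lemma \ref{test}.
\qed

\section{The algebraic de Rham theorem}

We now bound $w_p$ by local data. Let $\Z\{\sigma\}$ be the $\Delta$-module
with value $\Z$ at $\sigma$ and $0$ elsewhere. For a $\Delta$-lattice $E$, put
\[
h^k(\sigma):=\Ext^k_\Delta(E,\Z\{\sigma\})\otimes\Zp .
\]
By Lemma \ref{resolution}, this is the cohomology of the complex
$\bigoplus_{\tau\prec\sigma}\Hom(E(\tau),\Zp)$, graded by
$\dim\sigma-\dim\tau$. It depends only on the restriction of $E$ to
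$\Gamma_\sigma$, and it vanishes for $k>\dim\sigma$.

\begin{Lemma}\label{local}
{\rm(1)} Let $G$ be a $\Delta$-module whose values are free $\Zp$-modules of
finite rank. If $h^k(\sigma)=0$ whenever $G(\sigma)\ne0$, then
$\Ext^k_\Delta(E,G)=0$.

{\rm(2)} Let $k\ge2$. If $h^k(\tau)=0$ for all proper faces $\tau$ of
$\sigma$, then $h^{k+1}(\sigma)=0$.
\end{Lemma}

\Proof
(1) The module $G$ has a filtration with the quotients
$G(\sigma)\otimes\Z\{\sigma\}$.

(2) We work over $\Zp$. On $\Gamma_\sigma\setminus\{\sigma\}$, apply (1) to a
$k$-th syzygy of $E$. We see that $E$ has there a projective resolution $P$
of length at most $k-1$. Extend $P$ to $\Gamma_\sigma$ by
$P(\sigma):=\varinjlim_{\tau\ne\sigma}P(\tau)$. Its terms remain projective,
and they have no nonzero homomorphisms to modules concentrated at $\sigma$.
So $h^{k+1}(\sigma)$ can be computed from the mapping cone of $P\to E$. This
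cone is exact away from $\sigma$, hence quasi-isomorphic to its part at
$\sigma$. That part is a complex of projective $\Gamma_\sigma$-modules in
degrees $0,\dots,k$.
\qed

\begin{Lemma}\label{rank}
Let $(v_e)_{e\in I}$ be a finite family in $N$ with $|I|\ge2$. On the complex
of all subsets of $I$, let $E(J):=N/(N\cap\sum_{e\in J}\R v_e)$. Let $V$ be
the cokernel of the evaluation map $M\otimes\Zp\to\Zp^I$, and put
$g:=\dim V/pV$. Then $h^k(I)=0$ for $k>g+1$. If $pV=0$, then also $h^k(I)=0$
for $k<g+1$.
\end{Lemma}

\Proof
Let $x_e\in V$ be the images of the basis vectors, and let $V_J$ be the span
of the $x_e$ with $e\in J$. We have exact sequences
\[
0\to\Hom(E(J),\Zp)\to M\otimes\Zp\to\Zp^J\to V/V_{I\setminus J}\to0 .
\]
Since $|I|\ge2$, the complexes formed from the $\Zp^J$ and from constant
modules are exact. Hence $h^k(I)=H^{k-1}(V,I)$, where $H^\cdot(V,I)$ denotes
the cohomology of $\bigoplus_{J\subset I}V_J$, graded by $|J|$.

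We prove the following for any $\Zp$-module $V$ with generators
$(x_e)_{e\in I}$, by induction on $|I|$: the group $H^i(V,I)$ vanishes for
$i>g$, and also for $i<g$ if $pV=0$. This is clear if $V=0$ or $|I|=1$.
Otherwise choose $e$ with $x_e\notin pV$. Put $I':=I\setminus\{e\}$ and
$\bar V:=V/\Zp x_e$. The terms with $e\in J$ form a subcomplex, in which the
constant part $\Zp x_e$ is exact. We get an exact sequence
\[
\cdots\to H^{i-1}(\bar V,I')\to H^i(V,I)\to H^i(V_{I'},I')\to
H^i(\bar V,I')\to\cdots .
\]
The module $\bar V$ needs exactly $g-1$ generators, and the submodule $V_{I'}$
of $V$ needs at most $g$. This gives the first assertion. If $pV=0$, then
either $V_{I'}=V$, or $V_{I'}\to\bar V$ is bijective. The second assertion
follows in both cases.
\qed

Put $g_p(\sigma):=\dim(\Cl(U_\sigma)\otimes\F_p)$. This is the number $g$ of
Lemma \ref{rank} for the primitive generators of $\sigma$. Let $\Sing_pX$ be
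the union of the orbits $\orb(\sigma)$ with $g_p(\sigma)>0$. It is a closed
subset of $\Sing X$.

\begin{Theorem}\label{main}
Let $\Delta$ be a finite fan, which need be neither simplicial nor complete.
Suppose that each prime $p$ which is not invertible in $R$ satisfies one of
the following conditions:
\begin{itemize}
\item[{\rm(a)}] $\dim\Sing_pX\le2p-3$;
\item[{\rm(b)}] $g_p(\sigma)\le p-2$ for all $\sigma\in\Delta$.
\end{itemize}
Then for every $l$ we have
\begin{align*}
H^{\rm BM}_{2r-l}(\cX,R)&\cong\bigoplus_{j+q=l}H^q(\Delta,\Lambda^j;R),\\
H^l(\cX,R)&\cong\bigoplus_{j+q=l}\Ext^q_\Delta(\ext^j\cN,R).
\end{align*}
\end{Theorem}

\Proof
By Theorem \ref{split} and Proposition \ref{model}, it suffices to deduce
$w_p(\cN)=0$ from either condition.

Suppose $w_p(\cN)\ne0$. By Lemma \ref{local}(1), some cone $\sigma_p$ has
$h^p(\sigma_p)\ne0$ and $\ext^p\cN(\sigma_p)\ne0$. The latter means
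$\dim\orb(\sigma_p)\ge p$. Lemma \ref{local}(2) gives a strictly decreasing
chain $\sigma_p\succ\dots\succ\sigma_2$ with $h^k(\sigma_k)\ne0$. Then
$g_p(\sigma_2)>0$ by Lemma \ref{rank}, and
\[
\dim\orb(\sigma_2)\ge p+(p-2).
\]
So (a) fails.

Now assume (b). Let $\Pi$ be the simplicial complex of those sets of rays
which lie in a common cone of $\Delta$. Let $E$ be the $\Pi$-lattice defined
by the primitive generators as in Lemma \ref{rank}. For each $I\in\Pi$, the
module $V$ is a quotient of some $\Cl(U_\sigma)\otimes\Zp$. Thus $h^p(I)=0$,
and $w_p(E)=0$ by Lemma \ref{local}(1). Finally, $\cN$ is the pull-back of
$E$ by the map which sends a cone to its set of rays.
\qed

\Remark
Oda's logarithmic complex $\mathcal{L}^\cdot$ is defined on the toric scheme
$X_R$ over any ring $R$. Its terms are sums of the structure sheaves of orbit
closures. The part of weight zero of the \v Cech complex of such a sheaf is
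the cochain complex of a simplex. Hence, as in \cite[Prop.~3.1]{oda}, the
right hand side of $(*)_R$ is the part of weight zero of
$\mathbf{H}^l(X_R,\mathcal{L}^\cdot)$. No other weights occur if $\Delta$ is
complete, since the cohomology of each of these sheaves is then just $R$ in
degree zero. So for complete $X$ with $\dim\Sing X\le1$, we have
\[
H_{2r-l}(\cX,\Z)\cong\mathbf{H}^l(X_\Z,\mathcal{L}^\cdot).
\]

\section{Non-vanishing theorems}

\begin{Theorem}\label{sharp}
Let $p$ be any prime.

{\rm(1)} There is a toric variety with $\dim\Sing X=2p-2$ for which
$(*)_{\F_p}$ and $(*)_{\Zp}$ fail.

{\rm(2)} There is a simplicial toric variety for which $(*)_{\Zp}$ fails, and
all of whose groups $\Cl(U_\sigma)$ have the form $(\Z/p)^g$ with $g\le p-1$.
\end{Theorem}

Together with Theorem \ref{main}, this gives the following:

\begin{Corollary}
Let $R$ be a subring of $\Q$, and let $s,g\ge0$.

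{\rm(1)} $(*)_R$ holds for all toric varieties with $\dim\Sing X\le s$ if and
only if all primes $p\le s/2+1$ are invertible in $R$.

{\rm(2)} $(*)_R$ holds for all toric varieties whose groups $\Cl(U_\sigma)$
are each generated by $g$ elements if and only if all primes $p\le g+1$ are
invertible in $R$. The same is true among simplicial toric varieties.
\end{Corollary}

To prove Theorem \ref{sharp}, we first find a complex of cones, possibly
overlapping, on which $\partial\ne0$. We then turn it into a fan, and finally
we shrink its singular locus.

\begin{Lemma}\label{power}
Let $Y$ be a finite regular cell complex whose cells are simplices with
compatibly ordered vertices, and let $E$ be a lattice on its poset of cells.
Let $z\in H^0(Y,E/p)$ have the Bockstein $y\in H^1(Y,E)$. Then
$\partial z=\pm y^p$, where $y^p$ is the class of the cocycle
$y_{01}\wedge y_{12}\wedge\dots\wedge y_{p-1,p}$.
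\end{Lemma}

\Proof
For a simplicial module $Z$ on the poset of cells, $H^0(Y,Z)$ is $\pi_0$ of
the homotopy limit of $Z$. Hence natural maps of the underlying simplicial
sets act on these groups, whether additive or not. Identities among such maps
are preserved, since homotopy limits commute with products. The map
$x\mapsto x^p$ factors through $Q^{\otimes p}\simeq E^{\otimes p}[p]$. By the
Alexander--Whitney formula, it sends $y\in H^0(Y,Q)$ to the cup power $y^p$,
up to a sign which we ignore.

We have $p\,t(x)-t(px)=i((1-p^{p-1})x^p)$ and $py=0$. So if the cocycles
$\tilde y$ and $a$ represent $t(y)$ and $(1-p^{p-1})y^p$, then
$p\tilde y-i(a)$ is the coboundary of a cochain with values in $W(Q)$. The
image of this cochain modulo $p$ is a class
$z_1\in H^{-1}(Y,Q/p)=H^0(Y,E/p)$. It has the Bockstein $y$, and
$\partial z_1=-y^p$. The difference $z-z_1$ comes from
$H^0(Y,E)=\Hom(\Z,E)$. It is killed by $\partial$, by naturality and
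$\ext^p\Z=0$.
\qed

Let $I$ be the set of edges of the complete graph on $[p]:=\{0,\dots,p\}$,
ordered in any way. Put $m:=|I|$ and $\nu:=m-p$. Let $L\subset\Z^{[p]}$ be
the lattice of rank $p$ spanned by the vectors
$a_e:=\varepsilon_j-\varepsilon_i$ for $e=\{i<j\}$. Let
\[
N:=L\oplus\bigoplus_{e\in I}\Z f_e,\qquad
b_e:=a_e+pf_e,\qquad c_e:=-f_e .
\]
The rank of $N$ is $r=\nu+2p$.

Let $K$ be the simplicial complex on these $3m$ vectors with the simplices
\[
(A,B,C):=\{a_e\}_{e\in A}\cup\{b_e\}_{e\in B}\cup\{c_e\}_{e\in C},
\]
where $A,B,C\subset I$ are disjoint, $A$ contains no cycle, and the graph
$([p],I\setminus C)$ is connected. We orient the simplices by the order of
$I$. As in Section 1, cochains on $K$ are graded by the number of vertices.
The vertices of each simplex $\sigma$ are linearly independent. Since the
$a_e$ with $e\in A$ are part of a basis of $L$, we have
\begin{equation}\label{exponent}
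p\,(N\cap\R\sigma)\subset\sum_{v\in\sigma}\Z v .
\end{equation}

We allow the $3m$ vectors to be {\em perturbed\/} by elements of $p^2N$. By
(\ref{exponent}), a perturbation changes a basis of $N\cap\R\sigma$ only by
elements of $pN$. So the vertices of each simplex stay independent, and the
$K$-lattice $\cN(\sigma):=N/(N\cap\R\sigma)$ does not change modulo $p$. The
symbols $a_e,b_e,c_e$ will always denote the unperturbed vectors. Put
\[
J(\sigma):=A\cup B,\qquad \cE(\sigma):=L\Big/\sum_{e\in J(\sigma)}\Z a_e .
\]
The inclusion $L\subset N$ induces a homomorphism $\cE\to\cN/p$. Note that
$\cE(\sigma)=0$ if $\sigma$ has $m$ vertices.

\begin{Proposition}\label{abstract}
For every perturbation, there is a class $z$ in the image of
$H^\nu(K,\cE)\to H^\nu(K,\cN/p)$ with $\partial z\ne0$.
\end{Proposition}

\Proof
For $\emptyset\ne S\subset[p]$, let $I_S$ be the set of edges within $S$. Let
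$Y$ have one simplex $(S,A)$ on the vertex set $S$ for each $A\subset I_S$
without cycles, the faces being given by restriction. We pull $K$-modules
back to $Y$ by the map $(S,A)\mapsto(A,I_S\setminus A,\emptyset)$.

The values $\varepsilon_i-\varepsilon_0$ at the vertices $i$ define a class
$z_0\in H^0(Y,\cE)$. Let $y$ be the Bockstein of its image in
$H^0(Y,\cN/p)$. On an edge over $e$ with the vector $v$, its value is
$(a_e-v)/p$. Modulo $p$, this is $0$ if $e\in A$, and $-f_e$ otherwise. On a
simplex $([p],A)$ we have $y_{ij}=y_{i,i+1}+\dots+y_{j-1,j}$. Hence, modulo
$p$, the cocycle $y^p$ vanishes there if $A\ne\emptyset$. For $A=\emptyset$,
its value is $\pm\xi_0$, where
$\xi_0:=f_{01}\wedge f_{12}\wedge\dots\wedge f_{p-1,p}$.

Next we transfer cochains from $Y$ to $K$. Let $\Sigma$ be the simplicial
complex of disjoint pairs $(J,C)$ with $([p],I\setminus C)$ connected. Then
$K$ maps to $\Sigma$ by $J=A\cup B$. For $S\ne[p]$, the integral cochains on
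$\Sigma$ supported on $\{J\supset I_S\}$ form an exact complex. Indeed, filter
by $|C|$. For fixed $C$, the set $J$ runs through the interval
$I_S\subset J\subset I\setminus C$, whose two ends differ because
$([p],I_S)$ is disconnected.

Let $\eta_{[p]}$ be the characteristic cochain of $(I,\emptyset)$. By
descending induction on $|S|$, we can choose cochains
$\eta_S\in C^{\nu+|S|-1}(\Sigma,\Z)$, supported on $\{J\supset I_S\}$, such
that $\delta\eta_S=\sum_{S'}[S:S']\,\eta_{S'}$. For a $K$-module $G$, define
$\eta:C^j(Y,G)\to C^{\nu+j}(K,G)$ by
\[
(\eta u)(A,B,C):=\sum_{|S|=j+1}\eta_S(A\cup B,C)\;u(S,A\cap I_S).
\]
This is a cochain map, because the preimage of $\{J\supset I_S\}$ in $K$ is
the disjoint union of the open stars of the simplices
$(A,I_S\setminus A,\emptyset)$. It is natural in $G$. Put $z:=\eta z_0$. By
Lemma \ref{power}, $\partial z$ is represented by the cochain with the value
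$\pm\xi_0$ on $\sigma_0:=(\emptyset,I,\emptyset)$ and $0$ elsewhere.

It remains to see that this is not a coboundary. For any partition
$\sigma=(A,B,C)$ of $I$, whether in $K$ or not, let $v_e$ be the
corresponding unperturbed vectors. For $\xi\in\ext^pN$, put
\[
\lambda_\sigma(\xi):=(-1)^{|A|}p^{|C|-\nu}\;\xi\wedge\bigwedge_{e\in I}v_e
\ \in\ \ext^rN\otimes\Q=\Q .
\]
This is zero if $A$ contains a cycle. Suppose $([p],A\cup B)$ has $\kappa$
components. Then the $v_e$ with $e\in A\cup B$ have rank $p+1-\kappa$ modulo
$p$. So their exterior product is divisible by $p^{\nu-|C|+\kappa-1}$, and
$\lambda_\sigma(\xi)\in p^{\kappa-1}\Z$. Thus $\lambda_\sigma$ is integral,
and it vanishes modulo $p$ unless $\sigma\in K$. The $\lambda_\sigma$
therefore define a linear form on $C^m(K,\ext^p\cN/p)$. It kills coboundaries,
because $b_e-a_e+pc_e=0$. Finally $\lambda_{\sigma_0}(\xi_0)=\pm1$, since
$a_{01},\dots,a_{p-1,p}$ is a basis of $L$.
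\qed

We shall use the following standard map. Let $K'$ be a subdivision of the
cones $\sigma\times\R^n$, where $\sigma$ runs through a complex of cones $K$
and $n\ge0$. Let $\pi:K'\to K$ be the carrier map. Summation over the cones
of full dimension in each $\sigma\times\R^n$, with their orientations, is a
quasi-isomorphism
\[
\pi_*:C^{\cdot+n}(K',\pi^*G)\longrightarrow C^\cdot(K,G),
\]
and it is natural in $G$.

\begin{Proposition}\label{fan}
There is a simplicial fan $\Delta$, for a lattice of some rank $q+2p$, such
that $\partial$ is nonzero on $H^q(\Delta,\cN/p)$.
\end{Proposition}

\Proof
Perturb the vertices of $K$ so that any $r$ of them are linearly independent,
and identify each simplex with the cone it spans. Suppose the relative
interiors of two different cones $\sigma,\sigma'$ meet. Then their vertices
are dependent and hence span $N_\R$. So
\[
\dim(\R\sigma\cap\R\sigma')=\dim\sigma+\dim\sigma'-r\le\nu,
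\]
with equality only if both cones have dimension $m$.

Put $n:=(p-1)m$ and $q:=\nu+n$, so that $N\oplus\Z^n$ has rank $q+2p$. Choose
a simplicial fan $\Delta_1$ for this lattice, with the support
$\bigcup_\sigma\sigma\times\R^n$, which subdivides each $\sigma\times\R^n$.
It induces a subdivision $K_1$ of the abstract complex $K\times\R^n$, and a
map $f:K_1\to\Delta_1$. A cone of $\Delta_1$ of dimension greater than $q$
has only one preimage, hence a well defined carrier in $K$. If a cone of
dimension $q$ has several preimages, then $\cE$ vanishes on all their
carriers.

Choose a cocycle in $C^q(K_1,\pi^*\cE)$ whose image under $\pi_*$ represents
the class $z$ of Proposition \ref{abstract}. Lift its values to $L$, lifting
$0$ to $0$. By the above, the result is $f^*u$ for a cochain
$u\in C^q(\Delta_1,L)$, and
\begin{equation}\label{tangent}
(\delta u)(\tau)\in\sum_{e\in J(\pi\tau)}\Z a_e
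\qquad\mbox{for all $\tau\in\Delta_1$ of dimension $q+1$.}
\end{equation}

Let $\Delta_2$ be an iterated barycentric subdivision of $\Delta_1$. Send each
of its rays to a ray of $\Delta_1$ at which its barycentric coordinate is
largest. This defines a simplicial approximation $g:\Delta_2\to\Delta_1$ of
the identity. The largest coordinate is at least $1/(m+n)$. So if $\Delta_2$
is fine enough, all the rays of any $\tau'\in\Delta_2$ lie in the open star
of $g(\tau')$.

The last barycentric subdivision colors the rays of $\Delta_2$ with $m+n=pm$
colors, and the rays of each cone have distinct colors. Divide the colors
into classes of size $p$, indexed by $I$. A cone of dimension $q+1$ misses
only $p-1$ colors. It therefore has a ray of each class.

Now consider each ray $\R_{\ge0}x$ of $\Delta_2$ outside the $q$-skeleton of
$\Delta_1$, with $x$ primitive. Let $e$ be its class and $\sigma\in K$ its
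carrier. If $e\in J(\sigma)$, replace $x$ by $v_e+p^jx$, where $v_e$ is the
vertex of $\sigma$ indexed by $e$, and $j$ is large. This moves the ray
slightly within the relative interior of $\sigma\times\R^n$. These moves
define a piecewise linear homeomorphism of $K\times\R^n$ which preserves each
$\sigma\times\R^n$. It fixes the preimage of the $q$-skeleton of $\Delta_1$,
outside which $f$ is injective. Hence the moved cones form a simplicial fan
$\Delta$, combinatorially the same as $\Delta_2$.

Suppose $g$ maps a cone $\tau'$ of dimension $q+1$ onto a cone $\tau$ of the
same dimension. For each $e\in J(\pi\tau)$, the moved cone $\tau'$ contains a
lattice vector congruent to $a_e$ modulo $p$. By (\ref{tangent}), $g^*u$
therefore defines a cocycle $z'\in C^q(\Delta,\cN/p)$. Pull $z'$ back to the
corresponding subdivision of $K\times\R^n$, project the coefficients along
$\Z^n$, and apply $\pi_*$. We recover $z$, because subdivision followed by
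$g$ is the identity on oriented chains. All three operations commute with
$\partial$. Hence $\partial z'\ne0$.
\qed

\begin{Lemma}\label{shrink}
For any finite fan $\Delta$ and $k\ge1$, there is a subdivision $\Delta'$
whose cones of dimension at most $k$ are nonsingular, and for which
\[
\pi_*:H^{k-1}(\Delta',\cN'/p)\longrightarrow H^{k-1}(\Delta,\cN/p)
\]
is surjective.
\end{Lemma}

\Proof
Put $\sigma':=\{0\}$ if $\dim\sigma<k$. For each $\sigma$ with
$\dim\sigma\ge k$, we construct a rational cone $\sigma'\subset\sigma$ of the
same dimension, called {\em distinguished}, such that:
\begin{itemize}
\item[(i)] $\sigma'\cap\tau=\tau'$ for all $\tau\prec\sigma$;
\item[(ii)] every face of $\sigma'$ is nonsingular, except possibly the
distinguished faces of dimension greater than $k$.
\end{itemize}
If $\tau\prec\sigma$ and $\dim\tau\ge k$, then (i) implies
\begin{equation}\label{star}
\sigma'+\R\tau=\sigma+\R\tau ,
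\end{equation}
because the left hand side contains every edge of $\sigma$ modulo $\R\tau$.
In particular, a face of $\sigma'$ which contains a distinguished face is
distinguished.

If $\dim\sigma=k$, take a nonsingular cone of dimension $k$ whose rays lie in
the relative interior of $\sigma$. If $\dim\sigma>k$, start with the sum
$\gamma$ of the $\tau'$ over all proper faces $\tau$. It satisfies (i). Its
proper non-distinguished faces form a fan $\Phi$. We make $\Phi$ nonsingular
by enlarging $\gamma$ repeatedly, as follows.

Let $\varphi\in\Phi$ be singular, and let $v$ be a primitive vector in its
relative interior. By (ii) for the proper faces of $\sigma$, the vector $v$
is interior to $\sigma$. Consider the interior points of $\sigma$ which are
beyond the facets of $\gamma$ containing $\varphi$, and beneath all the other
facets. They form a nonempty open convex cone with $v$ in its closure. Choose
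a general lattice point $x$ in this cone, and put $v':=v+jx$ with $j>0$.
Replace $\gamma$ by $\gamma+\R_{\ge0}v'$. This preserves (i). By the
beneath-beyond theorem \cite[Thm.~5.2.1]{grunbaum}, the faces containing
$\varphi$ disappear and the other proper faces remain. The new faces are the
cones $\psi+\R_{\ge0}v'$, where $\psi\not\succ\varphi$ lies in a common facet
with $\varphi$. So $\Phi$ undergoes, combinatorially, the star subdivision at
$v$.

We can also obtain the same multiplicities as in that star subdivision. For
each such $\psi$, the images of $v$ and $x$ in $\cN(\psi)$ are independent.
Write them as $d\epsilon_1$ and $\alpha\epsilon_1+\beta\epsilon_2$ in a
suitable basis. If $d\beta$ divides $j$, then the image of $v'$ is again $d$
times a primitive vector. We take $j$ divisible by all these numbers
$d\beta$.

Hence the usual resolution procedure \cite[Thm.~11.1.9]{cls} applies. First
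treat the non-simplicial cones of $\Phi$ in order of decreasing dimension.
Then take a cone of maximal multiplicity, with primitive generators $v_i$,
and use a primitive vector $v=\sum\alpha_iv_i$ with $0\le\alpha_i<1$. All the
new cones have smaller multiplicity. So after finitely many steps $\Phi$ is
nonsingular, and we put $\sigma':=\gamma$.

Next we extend the distinguished cones to a subdivision of $\Delta$, by
induction on the dimension. The faces of $\sigma'$ and the subdivision already
chosen on the boundary of $\sigma$ form a fan, by (i). Complete it in
$\R\sigma$ by \cite{ei}, and keep the cones inside $\sigma$. By (\ref{star}),
every cone of the resulting subdivision which contains a distinguished cone
is distinguished. So the other cones form a subfan. Resolve this subfan
without changing its nonsingular cones \cite[Thm.~11.1.9]{cls}. By (ii), the
distinguished cones are not affected. The result $\Delta'$ is nonsingular in
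dimensions at most $k$.

Finally, let $\cW(\sigma):=N\cap\R\sigma$, and define $\cW'$ on $\Delta'$ in
the same way. A cocycle in $C^k(\Delta,\cW/p)$ lifts to a cocycle in
$C^k(\Delta',\cW'/p)$: put its values on the distinguished cones, and zero
elsewhere. For the constant module $N/p$, the map $\pi_*$ is a
quasi-isomorphism. The surjectivity follows from the five lemma, applied to
$0\to\cW/p\to N/p\to\cN/p\to0$.
\qed

{\sc Proof of Theorem \ref{sharp}.}\quad
(1) Apply Lemma \ref{shrink} with $k=q+1$ to the fan of Proposition
\ref{fan}. Since $\pi_*$ commutes with $\partial$, we have $\partial\ne0$ on
$H^q(\Delta',\cN'/p)$. By Lemma \ref{test}, $(*)_{\F_p}$ fails for $\Delta'$.
So does $(*)_{\Zp}$, by the universal coefficient theorem. The singular cones
have dimension at least $q+2$, and the lattice has rank $q+2p$. Hence the
singular locus has dimension at most $2p-2$. Equality holds by Theorem
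\ref{main}.

(2) Take $K$ without perturbation. Then $w_p(\cN)\ne0$ by Proposition
\ref{abstract}. Replace each vertex $v$ by
$(v,p\,\epsilon_v)\in N\oplus\Z^{3m}$, where $(\epsilon_v)$ is the standard
basis. These vectors are primitive and linearly independent, so they realize
$K$ as a simplicial fan $\Delta^+$. By (\ref{exponent}), the lattice of each
cone projects isomorphically onto $N\cap\R\sigma$. Thus all the groups
$\Cl(U_\sigma)$ are killed by $p$, and we have an exact sequence
\[
0\longrightarrow\Z^{3m}\longrightarrow\cN^+\longrightarrow\cN
\longrightarrow0 .
\]
The constant module $\Z^{3m}$ is projective, so
$\Ext^p(\cN,\ext^p\cN)\to\Ext^p(\cN^+,\ext^p\cN)$ is injective. By naturality,
$w_p(\cN^+)\ne0$.

Let $\Delta$ be the subfan of the cones with $g_p(\sigma)\le p-1$. For all the
other cones, $h^p(\sigma)=0$ by the second assertion of Lemma \ref{rank}.
Apply Lemma \ref{local}(1) to the part of $\ext^p\cN^+\otimes\Zp$ supported
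outside $\Delta$. It shows that $w_p(\cN^+)$ remains nonzero on $\Delta$. By
Theorem \ref{criterion}, $(*)_{\Zp}$ fails for a fan whose cones are products
of cones of $\Delta$ with nonsingular cones. Such products do not change the
class groups.
\qed

\Remark
The varieties constructed for Theorem \ref{sharp}(1) are not claimed to be
simplicial or complete. We have not determined the best bound on
$\dim\Sing X$ within these two smaller classes.

\end{document}
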